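\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zo}{\mathbb{Z}_{\mathrm{odd}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Breathers by minimization over potential wells]{Breathers for a semilinear
wave equation with periodic potentials by minimization over potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L71, 49J45; Secondary: 35B10, 34L05}
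\keywords{semilinear wave equation, breathers, Birman--Schwinger operator, direct method}

\begin{abstract}
We give a short proof of the theorem of Hirsch and Reichel on time-periodic,
spatially localized solutions of $V(x)u_{tt}-u_{xx}+q(x)u=\pm f(x,u)$. It covers
both signs, their general nonlinearities and all three of their classes of
periodic potentials: delta potentials, step potentials and potentials in
$H^r_{\per}(\R)$. In place of a saddle point of an indefinite functional we look
for a potential well that supports a solution of the linear wave equation and
minimizes a convex cost. The direct method yields such a well, and a multiple of
the linear solution turns out to solve the nonlinear equation. No critical point
theory is needed. For delta potentials the range of growth exponents increases
from $1<p<2$ to $1<p<3$. In the third class an explicit potential replaces
inverse spectral theory.
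\end{abstract}

\maketitle

\section{Introduction and results}

This paper is about breathers, i.e., real-valued solutions that are periodic in
$t$ and localized in $x$, of the equation
\begin{equation}\label{wave}
V(x)u_{tt}-u_{xx}+q(x)u=\pm f(x,u)\quad\text{in }\R\times\R .
\end{equation}
Either sign is allowed. The time period is $T=2\pi/\omega$, we take
$q=\tau\omega^2V$ with $\tau\in\R$, and $V$ is $2\pi$-periodic of one of the
following types.
\begin{itemize}
\item[(P1)] $V=\alpha+\beta\sum_{n\in\Z}\delta_{2\pi n}$ with $\alpha,\beta>0$.
\item[(P2)] $V=\alpha$ on $(0,2\pi\theta)$ and $V=\beta$ on $(2\pi\theta,2\pi)$,
with $\alpha,\beta>0$ and $0<\theta<1$.
\item[(P3)] $V$ is a positive function in the periodic Sobolev space
$H^r_{\per}(\R)$, $1\le r<3/2$.
\end{itemize}
With $F(x,s)=\int_0^sf(x,y)\,dy$, the hypotheses on the nonlinearity are:
\begin{itemize}
\item[(H1)] $f$ is continuous, $2\pi$-periodic in $x$, and
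$|f(x,s)|\le c(1+|s|^p)$ with $c>0$, $p>1$;
\item[(H2)] $\sup_x|f(x,s)/s|\to0$ as $s\to0$;
\item[(H3)] $f$ is odd in $s$, and $f(x,s)/s$ increases strictly with $s>0$;
\item[(H4)] $\inf_xF(x,s)/s^2\to\infty$ as $s\to\infty$.
\end{itemize}
This is the setting of Hirsch and Reichel \cite{HR}, and our aim is a short,
self-contained proof of their main result \cite[Theorem~1.3]{HR}.

\medskip

Solutions are sought among the $T/2$-antiperiodic functions
\begin{equation}\label{ansatz}
u(x,t)=\sum_{k\in\Zo}u_k(x)e_k(t),\qquad
e_k(t)=\sqrt{2/T}\,(\cos k\omega t+\sin k\omega t),
\end{equation}
where $\Zo=2\Z+1$ and the $u_k$ are real-valued. This is the real form of a
Fourier series in $e^{ik\omega t}$, $k\in\Zo$. On the $k$-th mode the left-hand
side of \eqref{wave} acts as
\[
L_k=-\frac{d^2}{dx^2}-\mu_kV(x),\qquad \mu_k=\omega^2(k^2-\tau).
\]
We write $u\in H^a(0,T;Y)$ if $\sum_k|k|^{2a}\|u_k\|_Y^2<\infty$, and we put
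$D=\R\times(0,T)$. In case (P1), $V\,dx$ always denotes the corresponding measure.

\begin{Definition}\label{weak}
A function $u\in L^{p+1}(D)$ of the form \eqref{ansatz} is a weak $T$-periodic
solution of \eqref{wave} if $u\in H^a(0,T;H^1(\R))\cap H^b(0,T;L^2(\R))$ for some
$a\in\R$, $b>0$, and
\begin{equation}\label{weakform}
\int_D Vu\phi_{tt}-u\phi_{xx}+qu\phi\,d(x,t)=\pm\int_Df(x,u)\phi\,d(x,t)
\quad\text{for all }\phi\in C_c^\infty(\R\times\R/T\Z).
\end{equation}
\end{Definition}

\begin{Theorem}\label{main}
Let $V,\omega,\tau_0,\gamma$ be as in one of the cases (V1)--(V3) below, let
$|\tau|<\tau_0$, and let $f$ satisfy (H1)--(H4) with
\[
1<p<p^\ast:=\frac{2+\gamma}{2-\gamma}.
\]
Then, for each of the two signs, \eqref{wave} has a non-trivial weak $T$-periodic
solution.
\begin{itemize}
\item[(V1)] $V$ is of type (P1), $\beta>32\alpha$, $\omega=\frac1{4\sqrt\alpha}$,
$\tau_0=1-\frac{32\alpha}\beta$, and $\gamma=1$.
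\item[(V2)] $V$ is of type (P2), $\min\{\theta,1-\theta\}<\frac12(1-\sqrt{7/9})$,
$\omega=\frac1{4\theta\sqrt\alpha}=\frac1{4(1-\theta)\sqrt\beta}$,
$\tau_0=1-\frac{16\theta(1-\theta)}{\theta^2+(1-\theta)^2}$, and $\gamma=1$.
\item[(V3)] $V$ is of type (P3), $0<\gamma<\frac32-r$,
$\omega=\pi/\int_0^{2\pi}\sqrt V\,dx$, and $\tau_0>0$ has the following property.
For each $|\tau|<\tau_0$ there is $c>0$ such that, for all $k\in\Zo$, the operator
$L_k$ in $L^2(\R)$ has no spectrum in $(-c|k|^\gamma,c|k|^\gamma)$.
\end{itemize}
\end{Theorem}

\begin{Remark}
(i) In case (V1) we obtain $p^\ast=3$, whereas \cite{HR} has $p^\ast=2$. In the
other two cases the exponents agree.

(ii) The gap property in (V3) is the one by which the potentials in
\cite[Section~2.3]{HR} are selected, so all of them are covered. There they are
found through the inverse spectral theory of \cite{CW}. Lemma~\ref{cusp} below
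provides explicit ones.
\end{Remark}

The proof also yields the following information. The space $\cH$ is defined in
Section~\ref{sec:space}.

\begin{Corollary}\label{cor}
The solution lies in
$\cH\subset H^{\gamma/2-1}(0,T;H^1(\R))\cap H^{\gamma/2}(0,T;L^2(\R))$. Among the
non-trivial weak solutions in $\cH$ it has the least energy
$\int_D\frac12f(x,u)u-F(x,u)\,d(x,t)$.
\end{Corollary}

Breathers for \eqref{wave} with a step potential and a cubic nonlinearity were
first constructed by Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS},
using spatial dynamics. The proof in \cite{HR} is variational. It splits the
function space according to the sign of the wave operator and takes a
Palais--Smale sequence from the Szulkin--Weth theory of the generalized Nehari
manifold \cite{SW}. It then shows that this sequence is bounded and does not
vanish. The same scheme underlies \cite{MRS} on metric graphs and the work of
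Henninger, Ohrem and Reichel \cite{HOR}. For power nonlinearities and a class of
bounded potentials that includes step functions, \cite{HOR} reaches all $p>1$
through a finer spectral analysis, which we do not attempt here. Mandel and
Scheider \cite{MS} instead invert the wave operator, following the dual method of
\cite{BCN}. They treat power nonlinearities with a coefficient that decays in $x$.

\medskip

We also invert the wave operator, but our unknown is a potential well $W\ge0$.
Let $K$ be the inverse of $\pm(V\partial_t^2-\partial_x^2+q)$. Then \eqref{wave}
says that $u=K(Wu)$ with $W=f(x,u)/u$. Among the wells for which the spectrum of
the Birman--Schwinger operator $\sqrt WK\sqrt W$ reaches $1$, we minimize a
Legendre transform of $F$. This cost is convex, and it controls every norm that we
need. Approximate solutions come from a linear fact: the top of the spectrum is an
approximate eigenvalue. Hence the splitting, the Nehari manifold and the
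Palais--Smale analysis can all be dispensed with.

Optimizing an eigenvalue over potentials goes back to Keller \cite{Ke}; see also
\cite{IV} for the link with nonlinear equations. The closest precedent for our
minimization problem is due to Dolbeault, Gontier, Pizzichillo and Van Den Bosch
\cite{DGPV}. They minimize an $L^p$-norm under a Birman--Schwinger constraint in
the gap of a Dirac operator, and obtain solutions for power nonlinearities. The
cost \eqref{cost} and the comparison argument of Lemma~\ref{euler} are what allow
us to handle every $f$ with (H1)--(H4). In the linear part we borrow the weighted
operator $-V^{-1}d^2/dx^2$ from \cite{CW,HOR}, and our norm is modelled on the
auxiliary norms in \cite{HR,HOR}. Inequality \eqref{lions} is the device of Lions
\cite{Li}. No result of these papers is used as a black box.

\medskip

Section~\ref{sec:gap} reduces (V1)--(V3) to a single gap condition.
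Section~\ref{sec:space} constructs $K$, and Section~\ref{sec:min} solves the
minimization problem and proves the theorem. The appendix contains the proof of a
standard Floquet criterion and the explicit example for (V3). The letter $C$
stands for constants that may change from line to line.

\section{Spectral gaps for the three classes of potentials}\label{sec:gap}

Let $L^2_V=L^2(\R,V\,dx)$. In all three cases $\int_\R v'^2+Vv^2\,dx$ is
equivalent to $\|v\|^2_{H^1(\R)}$. For (P1) this follows by summing the
inequalities $v(2\pi n)^2\le C\|v\|^2_{H^1(2\pi n,2\pi(n+1))}$. Thus
$\int_\R v'\psi'\,dx$, with domain $H^1(\R)$, is a densely defined closed form in
$L^2_V$. It determines a self-adjoint operator $A\ge0$ in $L^2_V$ with
$D(A^{1/2})=H^1(\R)$, see \cite[Theorem~VIII.15]{RS}. Formally
$A=-V^{-1}d^2/dx^2$. We show that under the assumptions of Theorem~\ref{main}
there is $c>0$ with
\begin{equation}\label{G}
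\dist(\mu_k,\sigma(A))\ge c|k|^\gamma\quad\text{for all }k\in\Zo. \tag{G}
\end{equation}

Let $\Delta(\lambda)$ be the trace of the matrix that transports $(v,v')$ over one
period along solutions of $-v''=\lambda Vv$. In case (P1), $v'$ jumps by
$-\lambda\beta v$ at the points $2\pi n$. The next lemma is classical \cite{Ea}.
A proof that includes (P1) is given in the appendix.

\begin{Lemma}\label{floquet}
If $\lambda\in\R$ and $|\Delta(\lambda)|>2$, then $\lambda\notin\sigma(A)$.
\end{Lemma}

\begin{Lemma}\label{sine}
Let $0<\tau_0<1$ and $s=\sqrt{1-\tau_0}$. Suppose that $|\Delta(\omega^2z^2)|>2$
whenever $z\ge s$ and $|\sin\frac{\pi z}2|\ge s$. Then \eqref{G} holds with
$\gamma=1$ for each $|\tau|<\tau_0$.
\end{Lemma}

\begin{proof}
Let $k\ge1$ be odd and let $z>0$ satisfy $|z^2-k^2|\le\tau_0k$. Then $z\ge ks$,
and so $|z-k|\le\tau_0/(1+s)=1-s$. Hence
$|\sin\frac{\pi z}2|=\cos\frac{\pi(z-k)}2\ge1-|z-k|\ge s$. By Lemma~\ref{floquet},
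$\sigma(A)$ does not meet $[\omega^2(k^2-\tau_0k),\omega^2(k^2+\tau_0k)]$. This
gives \eqref{G} with $c=\omega^2(\tau_0-|\tau|)$.
\end{proof}

In cases (V1) and (V2) we have $0<\tau_0<1$, and $\Delta$ is the trace of a
product of two explicit matrices. Let $z$ be as in the hypothesis of
Lemma~\ref{sine}.

\subsection{Delta potentials}
Under (V1) we have $s^2=32\alpha/\beta$ and
\[
|\Delta(\omega^2z^2)|
=\Bigl|2\cos\frac{\pi z}2-\frac{\beta z}{4\alpha}\sin\frac{\pi z}2\Bigr|
\ge\frac{\beta s^2}{4\alpha}-2=6 .
\]
So \eqref{G} holds with $\gamma=1$.

\subsection{Step potentials}
Under (V2) we have $s^2\ge16\theta(1-\theta)$ and
\[
\Delta(\omega^2z^2)
=2\cos^2\frac{\pi z}2-\Bigl(\frac\theta{1-\theta}+\frac{1-\theta}\theta\Bigr)\sin^2\frac{\pi z}2
=2-\frac{\sin^2\frac{\pi z}2}{\theta(1-\theta)}\le-14 .
\]
Again \eqref{G} holds with $\gamma=1$.

\subsection{Potentials in $H^r_{\per}(\R)$}\label{sec:Hr}
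Here $V$ lies between two positive constants, and $L_k=V(A-\mu_k)$ on
$D(A)=H^2(\R)$. The gap property in (V3) means that
$\|L_kv\|_{L^2}\ge c|k|^\gamma\|v\|_{L^2}$, and \eqref{G} means that
$\|(A-\mu_k)v\|_{L^2_V}\ge c|k|^\gamma\|v\|_{L^2_V}$. Up to the value of $c$ these
statements are equivalent.

The following lemma, proved in the appendix, shows that (V3) can be satisfied
arbitrarily close to $V\equiv1$. It is not needed for the proof of
Theorem~\ref{main}.

\begin{Lemma}\label{cusp}
Let $1\le r<\frac32$ and $0<\gamma<\frac32-r$, and let $V$ be $2\pi$-periodic with
\[
V(x)=(1-\eps|x|^{1-\gamma})^{-2}\quad\text{for }|x|\le\pi .
\]
Then $V\to1$ in $H^r_{\per}(\R)$ as $\eps\to0$. For every sufficiently small
$\eps>0$ there is $\tau_0>0$ such that (V3) holds.
\end{Lemma}

\section{The function space and the inverse of the wave operator}\label{sec:space}

We work on $\Omega=\R\times(0,T/2)$, divided into the cells
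$Q_j=(2\pi j,2\pi(j+1))\times(0,T/2)$, $j\in\Z$. The $e_k$, $k\in\Zo$, form an
orthonormal basis of $L^2(0,T/2)$, so every $u\in L^2(\Omega)$ has an expansion
\eqref{ansatz}. For $v,\psi\in H^1(\R)$ let
\[
(v,\psi)_k=\int_\R v'\psi'+k^2Vv\psi\,dx,\qquad
b_k(v,\psi)=\int_\R v'\psi'-\mu_kVv\psi\,dx .
\]
Our real Hilbert space is
\[
\cH=\Bigl\{u=\sum_{k\in\Zo}u_ke_k:\ u_k\in H^1(\R),\ \
\|u\|_\cH^2:=\sum_{k\in\Zo}|k|^{\gamma-2}(u_k,u_k)_k<\infty\Bigr\}.
\]
A function $h$ on $\Omega$ is regarded as an element of the dual $\cH^\ast$ if
$\langle h,u\rangle=\int_\Omega hu$ is a bounded functional on $\cH$. We put
$X=L^2(\Omega)\cap L^{p+1}(\Omega)$, normed by the sum of the two norms.

\begin{Lemma}\label{embed}
The space $\cH$ embeds continuously into $X$ and compactly into each
$L^{p+1}(Q_j)$. Moreover,
\begin{equation}\label{lions}
\|u\|_{L^{p+1}(\Omega)}^{p+1}\le C\|u\|_\cH^2\,\sup_j\|u\|_{L^{p+1}(Q_j)}^{p-1}.
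\end{equation}
\end{Lemma}

\begin{proof}
Extend $u|_{Q_j}$ by even reflection in $x$ and antiperiodically in $t$ to a
function on the torus $\R/4\pi\Z\times\R/T\Z$. Since
$(k^2+n^2)^{\gamma/2}\le|k|^{\gamma-2}(k^2+n^2)$, Parseval's identity bounds its
squared $H^{\gamma/2}$-norm by
\[
C\sum_k|k|^{\gamma-2}\int_{2\pi j}^{2\pi(j+1)}u_k'^2+k^2u_k^2\,dx .
\]
By the Rellich--Kondrachov theorem, $H^{\gamma/2}$ of a two-dimensional torus
embeds compactly into $L^\varrho$ for $1\le\varrho<\frac4{2-\gamma}=p^\ast+1$, cf.\
\cite[Corollary~7.2]{DPV}. This proves the compactness. Summing over $j$ gives
$\sum_j\|u\|^2_{L^{p+1}(Q_j)}\le C\|u\|^2_\cH$, which implies \eqref{lions} and
the embedding into $L^{p+1}(\Omega)$. The embedding into $L^2(\Omega)$ is clear.
\end{proof}

From now on the sign in \eqref{wave} is fixed. It enters only through the next
lemma.

\begin{Lemma}\label{inverse}
For each $h\in\cH^\ast$ there is a unique $u=Kh\in\cH$ with
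\begin{equation}\label{defK}
b_k(u_k,\psi)=\pm\langle h,\psi e_k\rangle\quad\text{for all }k\in\Zo,\ \psi\in H^1(\R).
\end{equation}
The operator $K:\cH^\ast\to\cH$ is bounded and symmetric, and it commutes with the
shift $x\mapsto x+2\pi$. There is $h_0\in L^2(\Omega)$, vanishing outside $Q_0$,
with $\langle h_0,Kh_0\rangle>0$.
\end{Lemma}

\begin{proof}
For $\lambda\in\sigma(A)$, condition \eqref{G} gives
\[
\frac{\lambda+k^2}{|\lambda-\mu_k|}\le1+\frac{|\mu_k|+k^2}{c|k|^\gamma}\le C|k|^{2-\gamma}.
\]
By the spectral theorem, $S_k=|k|^{\gamma-2}(A+k^2)(A-\mu_k)^{-1}$ is therefore
self-adjoint on $(H^1(\R),(\cdot,\cdot)_k)$ with norm at most $C$, and
$b_k(S_kv,\psi)=|k|^{\gamma-2}(v,\psi)_k$. If $g\in\cH$ is the Riesz representative
of $h$, then $Kh=\pm\sum_k(S_kg_k)e_k$ solves \eqref{defK}. This formula shows that
$K$ is bounded and symmetric. The solution is unique because
$\mu_k\notin\sigma(A)$, and uniqueness implies that $K$ commutes with the shift.

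For $0\ne\psi\in C_c^\infty(0,2\pi)$ put $h_0=\pm(L_k\psi)e_k\in L^2(\Omega)$. Then
$Kh_0=\psi e_k$ and $\langle h_0,Kh_0\rangle=\pm b_k(\psi,\psi)$. For the plus sign
this is positive if $k=1$ and $\psi$ is supported in a short interval. For the
minus sign it is positive if $k$ is large.
\end{proof}

\section{Minimization over potential wells}\label{sec:min}

In this section integrals are taken over $\Omega$ unless stated otherwise, and the
argument $x$ of $f$ and $F$ is suppressed. Let $w(s)=f(s)/s$ and $w(0)=0$. By
(H1)--(H4), $w$ is continuous and even, it increases strictly from $0$ to $\infty$
on $[0,\infty)$, and for each $\eps>0$
\begin{equation}\label{growth}
0\le2F(s)\le w(s)s^2\le\eps s^2+C_\eps|s|^{p+1}.
\end{equation}

The \emph{cost} of a measurable function $W:\Omega\to[0,\infty)$ is
\begin{equation}\label{cost}
\cC(W)=\sup_{a\in X}\int\tfrac12Wa^2-F(a)\ \in[0,\infty].
\end{equation}
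It is convex and nondecreasing in $W$, and invariant under the shift. For fixed
$s_0$ the function $s\mapsto\frac12w(s_0)s^2-F(s)$ has derivative $s(w(s_0)-w(s))$,
so it is maximal at $s=s_0$. Hence
\begin{equation}\label{value}
\cC(w(a))=\int\tfrac12w(a)a^2-F(a)<\infty\quad\text{for all }a\in X.
\end{equation}
Applying \eqref{cost} and \eqref{growth} on the unit sphere of $X$, we also find
\begin{equation}\label{form}
\int Wa^2\le(2\cC(W)+C)\|a\|_X^2\quad\text{for all }a\in X.
\end{equation}
So if $W$ has finite cost, multiplication by $\sqrt W$ maps $\cH$ to $L^2(\Omega)$
and, by duality, $L^2(\Omega)$ to $\cH^\ast$. Both norms are bounded in terms of
$\cC(W)$. Consequently
\[
B_W=\sqrt WK\sqrt W
\]
is a bounded self-adjoint operator in $L^2(\Omega)$. We call $W$
\emph{admissible} if $\cC(W)<\infty$ and $\max\sigma(B_W)\ge1$, and we set
\[
m=\inf\{\cC(W):W\text{ admissible}\}.
\]
This number is finite. Indeed, for $N>0$ the well $W=N\chi_{Q_0}$ has finite cost
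by (H4). It is admissible for large $N$, because
$\int h_0B_Wh_0=N\langle h_0,Kh_0\rangle$ with $h_0$ from Lemma~\ref{inverse}.

\begin{Lemma}\label{exist}
There are $W\ge0$ and $u\in\cH\setminus\{0\}$ with $\cC(W)\le m$ and $u=K(Wu)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: Approximate solutions.} Take admissible $W_n$ with $\cC(W_n)\to m$.
Dividing $W_n$ by $\max\sigma(B_{W_n})$ does not raise the cost, so we may assume
that $1\in\sigma(B_{W_n})$. Then there are unit vectors $\phi_n\in L^2(\Omega)$
with $B_{W_n}\phi_n-\phi_n\to0$. The functions $u_n=K(\sqrt{W_n}\phi_n)$ are
bounded in $\cH$, and $\sqrt{W_n}u_n-\phi_n\to0$ in $L^2(\Omega)$. Therefore
\begin{equation}\label{approx}
\int W_nu_n^2\to1,\qquad u_n-K(W_nu_n)\to0\ \text{ in }\cH .
\end{equation}

\emph{Step 2: A non-zero limit.} Choosing $a=\sqrt{2m+2}\,u_n$ in \eqref{cost}
gives
\[
\int F(\sqrt{2m+2}\,u_n)\ge(m+1)\int W_nu_n^2-\cC(W_n)\to1 .
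\]
As $(u_n)$ is bounded in $L^2(\Omega)$, \eqref{growth} with a small $\eps$ shows
that $\liminf\|u_n\|_{L^{p+1}(\Omega)}>0$. By \eqref{lions} there are $j_n\in\Z$
with $\liminf\|u_n\|_{L^{p+1}(Q_{j_n})}>0$. Shifting $u_n$ and $W_n$, we may take
$j_n=0$. Along a subsequence $u_n\rightharpoonup u$ in $\cH$. By Lemma~\ref{embed}
the convergence is strong in each $L^{p+1}(Q_j)$, so $u\ne0$.

\emph{Step 3: Passage to the limit.} By \eqref{form}, $(W_n)$ is bounded in
$L^{(p+1)/(p-1)}(Q_j)$, the dual of $L^{(p+1)/2}(Q_j)$. Along a further subsequence
$W_n\rightharpoonup W\ge0$ in this space for every $j$. If $a\in X$ has bounded
support, then
\[
\int\tfrac12Wa^2-F(a)=\lim_{n\to\infty}\int\tfrac12W_na^2-F(a)\le m .
\]
Monotone convergence extends this bound to all $a\in X$, so $\cC(W)\le m$. Finally,
$K(W_nu_n)\rightharpoonup u$ by \eqref{approx}. Thus for $\psi\in C_c^\infty(\R)$
and $k\in\Zo$,
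\[
b_k(u_k,\psi)=\pm\lim_{n\to\infty}\int W_nu_n\psi e_k=\pm\int Wu\psi e_k .
\]
Since $Wu\in\cH^\ast$ and $C_c^\infty(\R)$ is dense in $H^1(\R)$, this means
$u=K(Wu)$.
\end{proof}

\begin{Lemma}\label{euler}
Let $W$ and $u$ be as in Lemma~\ref{exist}. Then a positive multiple $a$ of $u$
satisfies $Wa=f(a)$ and $\cC(w(a))=m$.
\end{Lemma}

\begin{proof}
\emph{Step 1: If $U\ge0$ has finite cost and $\int Uu^2>\int Wu^2$, then
$\cC(U)\ge m$.} For $0<\eps<1$ put $Z=(1-\eps)W+\eps U$, $h=(U-W)u$ and
$\phi=\sqrt Zu$. Then $\sqrt Z\phi=Wu+\eps h$. Since $K$ is symmetric and
$K(Wu)=u$,
\[
\int\phi B_Z\phi=\int Wu^2+2\eps\langle h,u\rangle+\eps^2\langle h,Kh\rangle,
\qquad
\int\phi^2=\int Wu^2+\eps\langle h,u\rangle .
\]
By assumption $\langle h,u\rangle>0$, so $\int\phi B_Z\phi>\int\phi^2$ for small
$\eps$. Then $Z$ is admissible, and convexity gives
$m\le\cC(Z)\le(1-\eps)m+\eps\,\cC(U)$. This proves the claim.

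\emph{Step 2: Choice of the multiple.} We have $\int Wu^2>0$, because
$K(Wu)=u\ne0$. By \eqref{growth} and monotone convergence,
$s\mapsto\int w(su)u^2$ is continuous and increases strictly from $0$ to $\infty$
on $[0,\infty)$. Let $s_0>0$ be the point where it equals $\int Wu^2$, and put
$a=s_0u$. Step~1 gives $\cC(w(su))\ge m$ for $s>s_0$. Letting $s\downarrow s_0$
and using \eqref{value} with dominated convergence, we get
\[
m\le\cC(w(a))=\int\tfrac12w(a)a^2-F(a)=\int\tfrac12Wa^2-F(a)\le\cC(W)\le m .
\]
So equality holds throughout, and $a$ attains the supremum in \eqref{cost}.
Differentiating at $a$ in the directions $\varphi\in C_c^\infty(\Omega)$ yields
$\int(Wa-f(a))\varphi=0$. Hence $Wa=f(a)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
The function $a\in\cH\setminus\{0\}$ from Lemma~\ref{euler} satisfies
$a=K(Wa)=K(f(a))$. Extend it $T/2$-antiperiodically in $t$. It has the regularity
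stated in Corollary~\ref{cor} by the definition of $\cH$, and it lies in
$L^{p+1}(D)$ by Lemma~\ref{embed}. Since $f$ is odd, $f(a)$ is antiperiodic too.

Consider test functions $\phi=\psi(x)(\cos k\omega t+\sin k\omega t)$ with
$\psi\in C_c^\infty(\R)$. For odd $k$, \eqref{weakform} is \eqref{defK} with
$h=f(a)$, after one integration by parts in $x$. For even $k$ both sides of
\eqref{weakform} vanish. A general test function is the $C^2$-limit of its Fourier
series in $t$, with supports in a fixed compact set. As $a\in L^2(D,V\,dx\,dt)$ and
$f(a)$ is locally integrable, \eqref{weakform} follows.

Finally, let $v\in\cH\setminus\{0\}$ be any weak solution. Then $v=K(w(v)v)$, so
$\sqrt{w(v)}\,v$ is an eigenfunction of $B_{w(v)}$ with eigenvalue $1$. Thus $w(v)$
is admissible and $\cC(w(v))\ge m=\cC(w(a))$. By \eqref{value}, this says that $a$
has the least energy.
\end{proof}

\section{Appendix}

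\subsection*{Proof of Lemma~\ref{floquet}}
The transfer matrix has determinant $1$, so its eigenvalues are real with moduli
$e^{\mp2\pi\kappa}$ for some $\kappa>0$. They yield solutions $v_\pm$ of
$-v''=\lambda Vv$ with $|v_\pm(x)|+|v_\pm'(x)|\le Ce^{\mp\kappa x}$ and
$v_+v_-'-v_+'v_-=1$. The Green's function
$G(x,y)=v_+(\max\{x,y\})\,v_-(\min\{x,y\})$ satisfies
$|G(x,y)|\le Ce^{-\kappa|x-y|}$. For $h\in C_c^\infty(\R)$ the function
$v=\int_\R G(\cdot,y)h(y)V(y)\,dy$ lies in $H^1(\R)$ and solves
$-v''-\lambda Vv=Vh$, that is, $(A-\lambda)v=h$. By Schur's test,
$\|v\|_{L^2_V}\le C\|h\|_{L^2_V}$. Since $A$ is closed and $C_c^\infty(\R)$ is
dense in $L^2_V$, the operator $A-\lambda$ is onto. Being self-adjoint, it is then
also one-to-one. \qed

\subsection*{Proof of Lemma~\ref{cusp}}
For $n\ge1$,
\[
\int_0^\pi x^{1-\gamma}\cos nx\,dx
=-(1-\gamma)n^{\gamma-2}\int_0^{n\pi}y^{-\gamma}\sin y\,dy=O(n^{\gamma-2}).
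\]
Since $r+\gamma<\frac32$, the periodic extension of $|x|^{1-\gamma}$ belongs to the
Banach algebra $H^r_{\per}(\R)$. Expanding $V$ in powers of $\eps$ shows that
$V\to1$ in this space.

Below, $C$ and $c_1$ depend only on $\gamma$, and $\eps$ is small depending only on
$\gamma$. Note that $\gamma<\frac12$ and $\frac13\le\omega\le\frac12$. Put
$\ell=\int_0^\pi\sqrt V\,dx=\frac\pi{2\omega}$.

\emph{Step 1: Pr\"ufer angles.} Let $\nu\ge\frac14$, and let $v_1,v_2$ be the even
and the odd solution of $-v''=\nu^2Vv$ with $v_1(0)=v_2'(0)=1$. Their Wronskian is
$1$, so by symmetry
\[
\Delta(\nu^2)=2(v_1v_2'+v_1'v_2)(\pi)=4v_1(\pi)v_2'(\pi)-2 .
\]
On $[0,\pi]$ let $\vartheta_+$ and $\vartheta_-$ be the continuous polar angles of
$(v_2',\nu\sqrt Vv_2)$ and $(\nu\sqrt Vv_1,-v_1')$, with $\vartheta_\pm(0)=0$. Then
$\Delta(\nu^2)<-2$ as soon as $\cos\vartheta_+(\pi)\cos\vartheta_-(\pi)<0$.
Differentiation gives
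\begin{equation}\label{pruefer}
\vartheta_\pm'=\sqrt V\,(\nu\pm g\sin2\vartheta_\pm),\qquad
g(x):=\frac{V'(x)}{4V(x)^{3/2}}=\frac\eps2(1-\gamma)x^{-\gamma}.
\end{equation}
Hence $|\vartheta_\pm(x)-\nu x|\le C\eps(\nu x+x^{1-\gamma})$, and
\[
\vartheta_\pm(\pi)=\nu\ell\pm I_\pm,\qquad
I_\pm:=\int_0^\pi\sqrt V\,g\sin2\vartheta_\pm\,dx,\qquad|I_\pm|\le C\eps .
\]

\emph{Step 2: A lower bound for $I_\pm$.} We substitute for $\nu\sqrt V$ from
\eqref{pruefer} and integrate by parts:
\[
\nu I_\pm\ge\int_0^\pi g\,(\sin^2\vartheta_\pm)'\,dx-\int_0^\pi\sqrt V\,g^2\,dx
\ge\int_0^\pi|g'|\sin^2\vartheta_\pm\,dx-C\eps^2 .
\]
Here we used that $\gamma<\frac12$, that the boundary term at $\pi$ is nonnegative,
and that $g\sin^2\vartheta_\pm=O(x^{2-3\gamma})$ as $x\to0$. On
$[\frac1{4\nu},\frac1{2\nu}]\subset(0,\pi)$ we have $\frac15\le\vartheta_\pm\le1$.
The last integral is therefore at least
\[
\sin^2(\tfrac15)\bigl(g(\tfrac1{4\nu})-g(\tfrac1{2\nu})\bigr)=:2c_1\eps\nu^\gamma .
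\]
Thus $I_\pm\ge c_1\eps\nu^{\gamma-1}$ for all $\nu\ge\frac14$.

\emph{Step 3: The gaps.} Fix $0<d\le\frac1{36}$ with $3\ell d<c_1\eps$. Let $k\ge1$
be odd, and let $\nu>0$ satisfy $|\nu^2-k^2\omega^2|\le dk^\gamma$. Then
$|\nu-k\omega|\le3dk^{\gamma-1}$, so $\frac14\le\nu\le k$ and
\[
\Bigl|\nu\ell-\frac{k\pi}2\Bigr|=\ell|\nu-k\omega|<c_1\eps k^{\gamma-1}\le I_\pm .
\]
It follows that $0<\pm(\vartheta_\pm(\pi)-\frac{k\pi}2)<2I_\pm<\pi$. As $k$ is odd,
$\cos\vartheta_+(\pi)$ and $\cos\vartheta_-(\pi)$ have opposite signs.
Lemma~\ref{floquet} now gives $\dist(k^2\omega^2,\sigma(A))\ge dk^\gamma$. So
\eqref{G} holds with $c=d/2$ whenever $|\tau|<\tau_0:=d/(2\omega^2)$. By
Section~\ref{sec:Hr}, this is the gap property in (V3). \qed

\end{document}
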